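\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{\mathbf{C}}
\newcommand\ZZ{\mathbf{Z}}
\newcommand\NN{\mathbf{N}}
\newcommand\QQ{\mathbf{Q}}
\newcommand\FF{\mathbf{F}}
\newcommand\aff{\mathbf{A}}
\newcommand\proj{\mathbf{P}}
\newcommand\symgrp{\mathfrak{S}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cT{\mathcal{T}}
\newcommand\sm{\mathrm{Sm}}
\newcommand\sh{\mathrm{SH}}
\newcommand\dm{\mathrm{DM}}
\newcommand\tr{\mathrm{tr}}
\newcommand\MU{\mathrm{MU}}
\newcommand\mgl{\mathrm{MGL}}
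\newcommand\EM{\mathrm{H}}
\newcommand\hz{\EM\ZZ}
\newcommand\hf{\EM\FF_\ell}
\newcommand\Mbar{\overline{M}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title[Motivic Steenrod algebra via stable symmetric powers]{Motivic Steenrod algebra and Thom obstructions via stable symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Voevodsky's theorem that, in characteristic zero, every bistable operation in mod-$\ell$ motivic cohomology lies in the motivic Steenrod algebra, and of the accompanying results on Betti realization. Like Hu's recent proof, it uses neither resolution of singularities nor alterations. Unlike that proof, it does not rest on Voevodsky's computation of the motives of Eilenberg--MacLane spaces, and it needs no site of singular schemes. After stabilization, the only motive one has to know is that of $B\mu_\ell$.

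We also reprove Hu's application, the vanishing of Thom's obstructions on algebraic cycles, without constructing a Brown--Peterson tower.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Thom \cite{Thom} found integral homology classes that are not images of fundamental classes of manifolds. By Hironaka's theorem, the class of an algebraic cycle on a complex projective variety is never one of them. Hu \cite{Hu} recently explained this without resolving singularities: the obstructions come from motivic cohomology groups $H^{p,q}$ with $p>2q$, and these groups are zero. His explanation requires knowing all operations in motivic cohomology, that is, Voevodsky's isomorphism
\[
\cA^{*,*}(k,\FF_\ell)\simeq\varprojlim_n\widetilde H^{*+2n,*+n}\bigl(K(\FF_\ell,2n,n);\FF_\ell\bigr)
\]
for fields $k$ of characteristic zero \cite[Theorem~3.49]{VEM}. Hu's main theorem \cite[Theorem~4.9]{Hu} establishes this isomorphism without resolution or alterations. It also identifies the Betti realizations of the Eilenberg--MacLane spaces, of their spectra, and of the Steenrod operations. We give a simpler proof of the whole theorem under the same restriction (Theorem~\ref{thm:main}).

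The existing proofs have a common core. Voevodsky sets up motivic homotopy theory on a site of seminormal schemes, extends symmetric powers to functors on motives over that site, and calculates their values on Tate motives. This determines the motives of the spaces $K(A,2n,n)$ and takes up most of \cite{VEM}. He returns to the smooth site by resolution of singularities. Hoyois, Kelly, and {\O}stv{\ae}r \cite{HKO} return by alterations, and Hu by stratifying finite linear quotients; both keep the calculation. Two other recent papers treat neighboring problems. Bachmann and Hopkins \cite{BH} settle the case $\ell=\operatorname{char}k$ with a model special to that case, and Tausendpfund \cite{Tau} reproves cases of the Hopkins--Morel theorem using the norm residue theorem.

Our observation is that the calculation becomes unnecessary if one stabilizes first. Let $V_d$ be the reduced permutation representation of $\symgrp_d$, and let $G_d\le\symgrp_d$ be a Sylow $\ell$-subgroup. One explicit map, which sends a zero-cycle to the sum of its $d$-tuples of points modulo $G_d$, exhibits the mod-$\ell$ motive of $\hz$ as a retract of the sum of the motives of the spectra
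\[
Q_d=\colim_n\Sigma^\infty\,(V_d^n/G_d)\big/\bigl((V_d^n-0)/G_d\bigr).
\]
In this colimit everything on which a cyclic group acts freely disappears. As a result $Q_d=0$ unless $d$ is a power of $\ell$, and $Q_{\ell^r}\simeq(\Sigma B\mu_\ell)^{\wedge r}$ once $k$ contains the $\ell$-th roots of unity. So the motive of $\hz$ is a retract of a sum of Tate motives, and a count of Betti numbers finishes the proof. Singular schemes enter only through the sheaves they define on smooth schemes, and no symmetric power of a motive is ever formed.

Several ingredients are borrowed. The induction in Proposition~\ref{prop:induction} is Hu's stratification argument \cite[Section~2]{Hu}. We reprove it in a short equivariant form, which lets us also use it to compute $Q_d$. It is an instance of isotropy separation, developed motivically in \cite{GH,Bac}. The splitting of the homology of symmetric powers is due to Steenrod and Dold \cite{Dold}. In topology, the stable layers were computed by Nakaoka \cite{Nak} and related to classifying spaces of elementary abelian groups by Mitchell and Priddy \cite{MP}; Sankar \cite{San} gives an equivariant version. The motivic Dold--Thom theorem, the use of Sylow subgroups, and the final comparison with the classical Steenrod algebra all come from \cite{VEM}, but we prove what we need of them here. We do use the construction and algebraic structure of $\cA^{*,*}$ from \cite{VRed}, as all the earlier proofs do. We do not recover the unstable motives computed in \cite{VEM}; they are not part of the theorem.

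Section~\ref{sec:quotients} treats finite linear quotients and computes $Q_d$. Section~\ref{sec:em} proves the main theorem. Section~\ref{sec:thom} derives the vanishing of the Thom obstructions. There we keep Hu's degree argument but apply it to the relative Adams tower of $\mgl\to\hz$, whose $k$-invariants need not be computed.

\section{Finite linear quotients}\label{sec:quotients}
Fix a field $k$ of characteristic zero and a prime $\ell$. In this section we reduce questions about quotients of representations to the smooth case, and then compute the spectra $Q_d$.

\subsection{Preliminaries}
Schemes are quasi-projective over $k$, apart from the local schemes at which we take stalks. We work with $\infty$-categories, so colimits are homotopy colimits. A scheme, smooth or not, is regarded as a motivic space through the Nisnevich sheaf it represents on $\sm/k$. Put $T=\aff^1/(\aff^1-0)$. For $\Lambda=\ZZ$ or $\FF_\ell$ there is an adjunction
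\[
M:\sh(k)\rightleftarrows\dm(k,\Lambda):\EM .
\]
Both functors preserve colimits, $M$ is symmetric monoidal, and $H^{p,q}(E;\Lambda)=\Hom(M(E),\Lambda(q)[p])$. We often omit $\Sigma^\infty$.

For any scheme $X$, let $\Lambda_\tr(X)$ be the sheaf with transfers whose value on a smooth connected $S$ is free on the integral closed subschemes of $S\times X$ that are finite and surjective over $S$. Taking graphs gives a natural map
\[
\theta_X:M(X_+)\to\Lambda_\tr(X),
\]
which is an equivalence when $X$ is smooth. We use the following standard facts, none of which depends on resolution or alterations.

\begin{enumerate}[(A)]
\item Let $S$ be smooth and connected. Then $H^{p,q}(S;\Lambda)=0$ if $q<0$, if $p>q+\dim S$, or if $p>2q$. Moreover $H^{*,0}(S;\Lambda)$ is $\Lambda$ in degree zero, and $H^{2q,q}(S;\Lambda)=\CH^q(S)\otimes\Lambda$ \cite[Lectures~3, 4, 19]{MVW}, \cite{VCan}. In particular, a sum $\bigoplus_i\Lambda(q_i)[p_i]$ with $p_i-q_i\to\infty$ is also a product.
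\item The sheaf of monoids $\Sym(X)=\coprod_{d\ge0}X^d/\symgrp_d$ is naturally isomorphic to the submonoid of effective cycles in $\ZZ_\tr(X)$ \cite[Theorem~6.8]{SV}.
\item Let $B\mu_\ell=\colim_n(V^n-0)/\mu_\ell$, where $V\ne0$ is a representation without nonzero invariants. This motivic space does not depend on $V$ \cite[Section~4.2]{MV}. For $\dim V=1$ it is the complement of the zero section in $\mathcal O(-\ell)$ over $\proj^\infty$. It carries mod-$\ell$ classes $u\in H^{1,1}$ and $v=\beta u\in H^{2,1}$, where $v$ comes from a generator of $H^{2,1}(\proj^\infty;\ZZ)$. The Gysin triangle splits mod $\ell$, and the classes $v^i,uv^i$ give an equivalence \cite[Section~6]{VRed}
\[
M(B\mu_{\ell+})\simeq\bigoplus_{i\ge0}\bigl(\FF_\ell(i)[2i]\oplus\FF_\ell(i+1)[2i+1]\bigr).
\]
\item For $k\subset\CC$, the functor $S\mapsto S(\CC)$ on $\sm/k$ extends to colimit-preserving symmetric monoidal functors $\real$ on motivic spaces and spectra \cite{DI}. For every scheme $X$ there is a natural map $\real(X)\to X(\CC)$, which is an equivalence when $X$ is smooth.
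\end{enumerate}

\subsection{Reduction to one orbit type}
Let $G$ be a finite group. Stabilizers always mean stabilizers of geometric points. The strict henselization of $X/G$ at the image of $x$ is the ring of $G_x$-invariants in that of $X$ at $x$. Hence an \'etale $G$-map $X'\to X$ that preserves stabilizers induces an \'etale map $X'/G\to X/G$, of which it is the pullback; see \cite[Expos\'e~V]{SGA1}.

Call a $G$-scheme $X$ \emph{isotypic} if it is smooth and all its stabilizers are conjugate. Then $G_x$ acts trivially near $x$, so $X/K$ is smooth for every $K\le G$.

\begin{definition}
A \emph{$G$-homology theory} is a functor $h$ from $G$-schemes to a stable $\infty$-category such that $h(\varnothing)=0$ and, for every $X$:
\begin{enumerate}[(1)]
\item $h(X\times\aff^1)\to h(X)$ is an equivalence;
\item $h$ takes the pullback to $X$ of any Nisnevich distinguished square over $X/G$ to a pushout square.
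\end{enumerate}
For a $G$-stable open $X^\circ\subset X$, we write $h(X,X^\circ)=\cofib(h(X^\circ)\to h(X))$.
\end{definition}

\begin{proposition}[cf.\ {\cite[Theorem~2.7]{Hu}}]\label{prop:induction}
If a map of $G$-homology theories is an equivalence on isotypic schemes, then it is an equivalence on every $G$-stable open subscheme $U$ of a representation $V$ of $G$.
\end{proposition}
\begin{proof}
Passing to the cofiber, we must show that $h(U)=0$ if $h$ vanishes on isotypic schemes. For $N\le G$, the $N$-homology theory $h_N(X)=h(G\times^NX)$ also vanishes on isotypic schemes. We induct, for all groups at once, first on the largest order of a stabilizer in $U$ and then on the number of stabilizers of that order. The case $U=\varnothing$ is trivial.

Let $H$ be a stabilizer of largest order, $N$ its normalizer, and $e:V\to V^H$ the averaging projection. Put
\[
Z=U\cap V^H,\qquad E=e^{-1}(Z),\qquad W=(U\cap E)-\bigcup_{g\notin H}V^g .
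\]
Every point of $Z$ has stabilizer $H$, and $W\subset E$ are $N$-stable open neighborhoods of $Z$ in $V$. The $G$-stabilizers of points of $W$ lie in $H$. So the \'etale map $G\times^NW\to U$ preserves stabilizers, and $W$ meets $gZ$ only for $g\in N$. The map is therefore an isomorphism over the closed subscheme $GZ=G\times^NZ$, and $W/N\to U/G$ is \'etale and an isomorphism over $GZ/G$. Applying (2) twice gives
\[
h(U,U-GZ)\simeq h_N(W,W-Z)\simeq h_N(E,E-Z).
\]
The homotopy $e(x)+t(x-e(x))$ shows that $h_N(E)\simeq h_N(Z)=0$. For $x\in E-Z$ we have $N_x\le N_{e(x)}=H$, and equality would force $x=e(x)\in Z$. Thus $h_N(E-Z)=0$ by induction. Also $h(U-GZ)=0$ by induction, and so $h(U)=0$.
\end{proof}

\begin{lemma}\label{lem:theories}
The functors sending a scheme $X$ to $\Sigma^\infty X_+$, to $\Lambda_\tr(X)$, and, for $k\subset\CC$, to the singular chains $C_*(X(\CC))$ are homology theories for the trivial group.
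\end{lemma}
\begin{proof}
Contracting $\aff^1$ gives (1). For (2), let $p:X'\to X$ be \'etale and an isomorphism over a closed subscheme $Z$. A map from a henselian local scheme $S$ to $X$ that sends the closed point into $Z$ lifts uniquely to $X'$. Hence $X'/(X'-Z)\to X/(X-Z)$ is bijective on stalks. Integral schemes finite over $S$ are again henselian local, so unique lifting also matches the bases of the stalks of $\Lambda_\tr(X')/\Lambda_\tr(X'-Z)$ and $\Lambda_\tr(X)/\Lambda_\tr(X-Z)$. On complex points, $p$ restricts to a homeomorphism between neighborhoods of $Z(\CC)$, and ordinary excision applies.
\end{proof}

We call a scheme $U/G$, with $U$ as in Proposition~\ref{prop:induction}, a \emph{finite linear quotient}.

\begin{corollary}\label{cor:comparison}
Let $X$ be a finite linear quotient. Then $\theta_X$ is an equivalence. If $k\subset\CC$, then $\real(X)\to X(\CC)$ is an isomorphism on integral homology.
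\end{corollary}
\begin{proof}
Precompose with $Y\mapsto Y/G$. By Lemma~\ref{lem:theories}, both comparisons become maps of $G$-homology theories. They are equivalences on isotypic $Y$, since then $Y/G$ is smooth.
\end{proof}

\subsection{Sylow subgroups of symmetric groups}
For a representation $V$ of $G$, let $\Th(V/G)$ be the pointed sheaf $(V/G)/((V-0)/G)$. Let $V_d\subset\aff^d$ be the hyperplane where the coordinates sum to zero. For $G\le\symgrp_d$ put
\[
Q(G)=\colim_n\Sigma^\infty\Th(V_d^n/G),
\]
with transition maps induced by $x\mapsto(0,x)$. Choose Sylow $\ell$-subgroups $G_d\le\symgrp_d$, and write $Q_d=Q(G_d)$. Thus $Q_1$ is the sphere spectrum, and $C=G_\ell$ is cyclic of order $\ell$. For a $C$-scheme $Y$ define
\[
\Phi(Y)=\colim_m\Sigma^\infty\,\bigl((Y\times V_\ell^m)/C\bigr)\big/\bigl((Y\times(V_\ell^m-0))/C\bigr).
\]
If $C$ acts trivially on $Y$, then $\Phi(Y)=Y_+\wedge Q_\ell$.

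\begin{lemma}\label{lem:fixed}
Let $G\to C$ be a surjection of finite groups with kernel $K$. Let $Y=U/K$, where $U$ is a $G$-stable open subscheme of a representation of $G$. Then $\Phi(Y^C)\to\Phi(Y)$ is an equivalence.
\end{lemma}
\begin{proof}
For a $G$-scheme $X$, the quotients and fixed loci occurring in $\Phi((X/K)^C)$ and $\Phi(X/K)$ commute with flat base change on $X/G$. By Lemma~\ref{lem:theories}, these two functors of $X$ are $G$-homology theories. We may therefore replace $U$ by an isotypic scheme $X$.

Then $Y=X/K$ is smooth. The stabilizer in $C$ of the image of $x$ is the image of $G_x$, which does not depend on $x$. So $C$ acts trivially or freely on $Y$. In the first case there is nothing to prove. In the second we must show that $\Phi(Y)=0$. Here $(Y\times V_\ell^m)/C$ is the sum of $m$ copies of a vector bundle of rank $\ell-1$ on $Y/C$. By Mayer--Vietoris we may assume that this bundle is trivial. Then $\Phi(Y)=\colim_m(Y/C)_+\wedge T^{m(\ell-1)}$. The transition maps are null, by the homotopy $x\mapsto(ta,x)$ for a nonzero vector $a$.
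\end{proof}

\begin{theorem}\label{thm:sylow}
If $d$ is not a power of $\ell$, then $Q_d=0$. For $r\ge0$ we have $Q_{\ell^r}\simeq Q_\ell^{\wedge r}$. If $k$ contains the $\ell$-th roots of unity, then $Q_\ell\simeq\Sigma B\mu_\ell$.
\end{theorem}
\begin{proof}
If $d$ is not a power of $\ell$, then $G_d$ is not transitive, so it fixes some $a\ne0$ in $V_d$. The homotopy $x\mapsto(ta,x)$ again shows that the transition maps are null.

Let $d=\ell e$ with $e$ a power of $\ell$. We may take $G_d=G_e^\ell\rtimes C$, and then $V_d=V_e^\ell\oplus V_\ell$. The exponents of the two summands may be sent to infinity separately, so
\[
Q_d\simeq\colim_n\colim_m\Sigma^\infty\Th\bigl(((V_e^\ell)^n\oplus V_\ell^m)/G_d\bigr).
\]
Put $X_n=V_e^n/G_e$, so that $(V_e^\ell)^n/G_e^\ell=X_n^\ell$. A vector in a direct sum is nonzero when one of its two components is. By Mayer--Vietoris, the inner colimit is therefore $\Phi(X_n^\ell,X_n^\ell-0)$. The fixed locus of $C$ in $X_n^\ell$ is the diagonal, and Lemma~\ref{lem:fixed} gives, naturally in $n$,
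\[
\Phi(X_n^\ell,X_n^\ell-0)\simeq\Phi(X_n,X_n-0)=\Th(V_e^n/G_e)\wedge Q_\ell .
\]
Hence $Q_d\simeq Q_e\wedge Q_\ell$.

Finally, $V_\ell^n/C$ is $\aff^1$-contractible. If $C\simeq\mu_\ell$, it follows from (C) that $Q_\ell$ is the cofiber of $B\mu_{\ell+}\to S^0$.
\end{proof}

\section{Motivic Eilenberg--MacLane spaces}\label{sec:em}
We now relate the spectra $Q_d$ to motivic cohomology and prove the main theorem. Put $K_n=\ZZ_\tr(\aff^n)/\ZZ_\tr(\aff^n-0)$. This sheaf has free stalks, so $K(A,2n,n)=A\otimes K_n$ for every abelian group $A$. The spectrum $\EM A$ is formed by these spaces, with bonding maps induced by
\begin{equation}\label{eq:bonding}
\Bigl(t,\sum x_i\Bigr)\longmapsto\sum(t,x_i),\qquad t\in\aff^1,\ x_i\in\aff^n .
\end{equation}

\subsection{Symmetric powers}
Let $E_n=\Sym(\aff^n)/\Sym(\aff^n-0)$ be the quotient sheaf of monoids. By (B), on a connected scheme we are dividing a free commutative monoid by the submonoid generated by part of its basis. So $E_n$ is a subsheaf of $K_n$, and the bonding maps preserve these subsheaves. Let $F_dE_n\subset E_n$ be the image of the cycles of degree at most $d$.

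\begin{lemma}\label{lem:dold-thom}
For $n,d>0$, the inclusion $E_n\to K_n$ is a motivic equivalence, and $F_dE_n/F_{d-1}E_n\simeq\Th((\aff^n)^d/\symgrp_d)$.
\end{lemma}
\begin{proof}
Let $S$ be the henselization of a smooth scheme at a point. Evaluate the presheaf quotients defining $E_n$ and $K_n$ on $S\times\Delta^\bullet$. We get a simplicial free commutative monoid $L$ and its group completion $L^{\mathrm{gp}}$. It suffices to show that $L\to L^{\mathrm{gp}}$ is a weak equivalence. The map $BL\to BL^{\mathrm{gp}}$ is one, because $B\NN\simeq B\ZZ$. So it is enough that $L$ be connected, for then $L\simeq\Omega BL$. Given a cycle $Z$ over $S$, choose $a\in k^n$ such that the translate of its closed fiber by $a$ misses the origin. As $Z$ is finite over $S$, its whole translate misses $S\times0$. Translation by $ta$ is then a path from $Z$ to zero.

Integral schemes finite over $S$ are local. So $E_n(S)$ is the set of effective cycles whose closed fiber is supported at the origin. Those of degree exactly $d$ are the maps $S\to(\aff^n)^d/\symgrp_d$ sending the closed point to $0$. This proves the second assertion.
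\end{proof}

Call a motive \emph{split Tate} if it is a direct sum of motives $\FF_\ell(q)[p]$.

\begin{proposition}\label{prop:retract}
In $\dm(k,\FF_\ell)$, the motive $M(\hz)$ is a retract of $\bigoplus_{d\ge1}M(Q_d)$. If $k$ contains the $\ell$-th roots of unity, then $M(\hf)$ is a retract of a split Tate motive.
\end{proposition}
\begin{proof}
Let $\Lambda=\FF_\ell$. For $G\le\symgrp_d$, the diagonal $\aff^1\to\aff^d$ makes the spaces $\Th((\aff^n)^d/G)$ into a $T$-spectrum. Since $\aff^d=\aff^1\oplus V_d$, its $n$-th space is $T^n\wedge\Th(V_d^n/G)$, and the spectrum is $Q(G)$. By Corollary~\ref{cor:comparison}, $\theta$ identifies the motive of the $n$-th space with
\[
L_n(G)=\Lambda_\tr\bigl((\aff^n)^d/G\bigr)\big/\Lambda_\tr\bigl(((\aff^n)^d-0)/G\bigr),
\]
compatibly with the bonding maps.

Consider the formula
\[
\sigma_d(x_1+\dots+x_e)=\sum_f\,[x_{f(1)},\dots,x_{f(d)}],
\]
where $f$ runs over the $G_d$-orbits of injections $\{1,\dots,d\}\to\{1,\dots,e\}$. It is symmetric in the $x_i$, so it defines a morphism $\Sym(\aff^n)\to\Sym((\aff^n)^d/G_d)$. Adding points of $\aff^n-0$ on the left adds only terms away from the origin on the right. By (B) we obtain a map of pointed sheaves $\sigma_d:E_n\to L_n(G_d)$. It commutes with the bonding maps \eqref{eq:bonding} and is zero on $F_{d-1}E_n$. Together with the projections, the $\sigma_d$ therefore induce maps
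\[
M(E_n)\longrightarrow\bigoplus_{d\ge1}L_n(G_d)\longrightarrow\bigoplus_{d\ge1}L_n(\symgrp_d).
\]
The composite takes $M(F_dE_n)$ into the first $d$ summands. On the $d$-th graded piece it is $[\symgrp_d:G_d]\,\theta$, as one sees by putting $e=d$ in the formula. The index is prime to $\ell$, so the composite is an equivalence. Passing to spectra and using Lemma~\ref{lem:dold-thom} proves the first assertion.

The second follows from Theorem~\ref{thm:sylow} and (C), because
\begin{equation}\label{eq:split}
M(\hf)=M(\hz)/\ell\simeq M(\hz)\oplus M(\hz)[1].\qedhere
\end{equation}
\end{proof}

\subsection{Betti realization}
In this subsection $k\subset\CC$. We recall how realization extends to motives; compare \cite[Section~3.3]{VEM}. By (B), finite correspondences act continuously on the free topological abelian groups $\ZZ[S(\CC)]$, compatibly with external products. By the Dold--Thom theorem \cite{DT}, the singular simplicial group of $\ZZ[S(\CC)]$ is naturally equivalent to $C_*(S(\CC))$. This functor on finite correspondences is thus symmetric monoidal, satisfies Nisnevich excision and homotopy invariance, and inverts the Tate object. It extends to a colimit-preserving symmetric monoidal functor
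\[
\real_\tr:\dm(k,\Lambda)\to D(\Lambda),\qquad \real_\tr M(E)\simeq C_*(\real E;\Lambda).
\]

Any map $M(E)\to N$ in $\dm(k,\ZZ)$ now has a realization
\[
\real E\to C_*(\real E)\simeq\real_\tr M(E)\to\real_\tr N,
\]
where the first arrow is the Hurewicz map. This construction is natural in $E$ and $N$ and respects products. In particular a motivic cohomology class $x$ has a realization $\real x$. The universal class of $K(A,2n,n)$ and the counit $M\EM N\to N$ give compatible maps
\[
c_{A,n}:\real K(A,2n,n)\to K(A,2n),\qquad c_N:\real\EM N\to\real_\tr N .
\]

\begin{proposition}\label{prop:betti}
The map $c_{A,n}$ is an equivalence for all $A$ and $n>0$. The map $c_N$ is an equivalence for all $N$ in the localizing subcategory generated by the $\ZZ(q)$, $q\in\ZZ$.
\end{proposition}
\begin{proof}
By the freeness noted before Lemma~\ref{lem:dold-thom}, $E_n$ is the colimit of the bar construction
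\[
[j]\longmapsto\Sym(\aff^n)\times\Sym(\aff^n-0)^j .
\]
Its terms are disjoint unions of finite linear quotients. On complex points its geometric realization is the infinite symmetric product of the mapping cone of $\CC^n-0\to\CC^n$, which is $K(\ZZ,2n)$ by \cite{DT}. Lemma~\ref{lem:dold-thom} and Corollary~\ref{cor:comparison} give a homology isomorphism $\real K_n\to K(\ZZ,2n)$. Both sides are connected $H$-spaces, so it is an equivalence. By construction, $S^{2n}=\real T^n\to\real K_n$ generates $\pi_{2n}$. The composite of this map with $c_{\ZZ,n}$ is the Hurewicz map of $S^{2n}$, so $c_{\ZZ,n}$ is an equivalence.

The map $c_{A,n}$ is defined for simplicial abelian groups $A$. Its source and target preserve weak equivalences, finite products, filtered colimits, and geometric realizations in $A$. A free simplicial resolution therefore gives the assertion for every $A$.

The bonding maps respect the spheres $\real T^n$. So the homotopy of $\real\hz$ is $\ZZ$ in degree zero, generated by the unit. The composite of $\real S^{0,q}\to\real\Sigma^{0,q}\hz$ with $c_{\ZZ(q)}$ is again a Hurewicz map, so $c_{\ZZ(q)}$ is an equivalence. The source and target of $c_N$ are exact and preserve colimits in $N$, which finishes the proof.
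\end{proof}

\begin{lemma}\label{lem:tate}
Let $D\in\dm(k,\FF_\ell)$ be a retract of a split Tate motive. If $\real_\tr D=0$, then $D=0$.
\end{lemma}
\begin{proof}
Write $D$ as the image of an idempotent $e$ of $\bigoplus_i\FF_\ell(q_i)[p_i]$. The summands are compact, so $e$ is a column-finite matrix with entries $e_{ji}\in H^{p_j-p_i,q_j-q_i}(k;\FF_\ell)$. By (A), an entry with $q_j\le q_i$ vanishes unless the two bidegrees are equal. In that case it is a scalar, equal to the corresponding entry of $\real_\tr e=0$. So $e$ strictly raises weights. As $e=e^m$ for all $m\ge1$, every entry is zero.
\end{proof}

\subsection{Bistable operations}
Let $k$ again be any field of characteristic zero, and take coefficients in $\FF_\ell$. Bistable operations form the algebra $\varprojlim_n\widetilde H^{*+2n,*+n}(K(\FF_\ell,2n,n))$. The motivic Steenrod algebra $\cA^{*,*}=\cA^{*,*}(k,\FF_\ell)$ is the subalgebra generated by $\beta$, the reduced powers $P^i$, and $H^{*,*}(k)$ \cite[Sections~2 and~11]{VRed}. By the Milnor exact sequence, every bistable operation lifts to a class in $H^{*,*}(\hf)$. We need two facts about $\cA^{*,*}$ and one from topology.

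\begin{enumerate}[(A)]
\setcounter{enumi}{4}
\item We have $P^0=1$, $\sum_iP^iu=u$, $\sum_iP^iv=v+v^\ell$, and, for odd $\ell$, the Cartan formula $P^i(xy)=\sum_{a+b=i}P^ax\,P^by$. For $\ell=2$ this formula has the further term $\tau\sum_{a+b=i-1}\beta P^ax\,\beta P^by$, and $u^2=\tau v+\rho u$. Here $\tau\in H^{0,1}(k)$ and $\rho\in H^{1,1}(k)$ \cite[Sections~6 and~9]{VRed}.
\item The left $H^{*,*}(k)$-module $\cA^{*,*}$ is free, and its dual is a ring under the product dual to the Cartan formula. Let $\tau_i$ and $\xi_i$ be the functionals sending $\varphi$ to the coefficient of $v^{\ell^i}$ in $\varphi(u)$ and in $\varphi(v)$. Their bidegrees are $(2\ell^i-1,\ell^i-1)$ and $(2\ell^i-2,\ell^i-1)$. The monomials
\[
\omega=\tau_{i_1}\cdots\tau_{i_a}\xi_{j_1}\cdots\xi_{j_b},\qquad 0\le i_1<\dots<i_a,\quad 1\le j_1\le\dots\le j_b,
\]
form a basis of the dual \cite[Section~12]{VRed}. We write $(p_\omega,q_\omega)$ for their bidegrees and $\varphi_\omega$ for the dual basis of $\cA^{*,*}$.
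\item The algebra of stable operations in classical mod-$\ell$ cohomology has a basis with one element of degree $p_\omega$ for each $\omega$. Such operations are determined by their values on external products of generators of $H^1(B\ZZ/\ell)$ and $H^2(B\ZZ/\ell)$ \cite{Ser,Car,Mil}.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $\operatorname{char}k=0$ and let $\ell$ be any prime. In \textup{(1)--(3)} assume $k\subset\CC$.
\begin{enumerate}[\upshape(1)]
\item For all abelian groups $A$ and all $n>0$, there is a natural equivalence $\real K(A,2n,n)\simeq K(A,2n)$.
\item These equivalences stabilize to identify $\real\hz$ and $\real\hf$ with the classical Eilenberg--MacLane spectra, compatibly with reduction mod $\ell$ and the Bockstein.
\item Under these identifications, the motivic Steenrod operations realize to the classical ones.
\item The inclusion
\[
\cA^{*,*}(k,\FF_\ell)\longrightarrow\varprojlim_{n>0}\widetilde H^{*+2n,*+n}\bigl(K(\FF_\ell,2n,n);\FF_\ell\bigr)
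\]
is an isomorphism of bigraded algebras. Moreover, $M(\hf)\simeq\bigoplus_\omega\FF_\ell(q_\omega)[p_\omega]$ in $\dm(k,\FF_\ell)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts (1) and (2) follow from Proposition~\ref{prop:betti}, since $c_N$ is a natural transformation of exact functors.

For (3), the space $\real B\mu_\ell$ is the infinite lens space, and $\real v$ generates its $H^2$. Since $\beta u=v$, the class $\real u$ generates $H^1$. For $\ell=2$ we have $\real\rho=0$ for degree reasons, and then $(\real u)^2\ne0$ forces $\real\tau=1$. So the formulas in (E) realize to the classical ones, with $P^i=\mathrm{Sq}^{2i}$ if $\ell=2$. Hence the realization of any lift of $P^i$ to $H^{*,*}(\hf)$ agrees with the classical $P^i$ on external products of the classes $\real u$ and $\real v$. By (G) the two are equal.

For (4), put $\cB=\bigoplus_\omega\FF_\ell(q_\omega)[p_\omega]$. Given $\omega$ as in (F), let
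\[
w_\omega=u^{\times a}\times v^{\times b}\in H^{a+2b,a+b}\bigl((B\mu_\ell)^{a+b}\bigr).
\]
By the Cartan formula, the coefficient of $v^{\ell^{i_1}}\times\dots\times v^{\ell^{j_b}}$ in $\varphi(w_\omega)$ is $\pm\omega(\varphi)$. By (C), this product of powers of $v$ corresponds to a Tate summand of $M((B\mu_\ell)^{a+b}_+)$. View $w_\omega$ as a map to $\Sigma^{a+2b,a+b}\hf$, restrict $M(w_\omega)$ to that summand, and untwist. This gives a map $\FF_\ell(q_\omega)[p_\omega]\to M(\hf)$. Summing over $\omega$, we obtain
\[
\iota:\cB\to M(\hf).
\]
By (A) the sum $\cB$ is also a product, so lifts of the $\varphi_\omega$ define a map $\pi:M(\hf)\to\cB$. The composite $\pi\iota$ is diagonal with entries $\pm1$. Thus $M(\hf)\simeq\cB\oplus D$ with $D=\cofib(\iota)$.

We claim that $D=0$. First let $k=\QQ(\mu_\ell)\subset\CC$. By (2) and (G), the homology groups of $\real_\tr M(\hf)$ and of $\real_\tr\cB$ have the same finite dimension in each degree. So $\real_\tr D=0$, and $D=0$ by Proposition~\ref{prop:retract} and Lemma~\ref{lem:tate}. Next, $\hf$ is compatible with extension of the base field, by a continuity argument that involves no alterations \cite[Section~2]{HKO}. So are $u$ and $v$, and hence $\iota$ and $D$. As $[\QQ(\mu_\ell):\QQ]$ is prime to $\ell$, the transfer gives $D=0$ over $\QQ$. Base change gives $D=0$ over every $k$.

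Thus $\pi$ is an equivalence, and
\[
H^{p,q}(\hf)\simeq\prod_\omega H^{p-p_\omega,q-q_\omega}(k).
\]
Only the finitely many $\omega$ with $q_\omega\le q$ contribute. So the lifts of the $\varphi_\omega$ generate $H^{*,*}(\hf)$ over $H^{*,*}(k)$. Since every bistable operation lifts to this group, every bistable operation lies in $\cA^{*,*}$.
\end{proof}

\section{Thom obstructions}\label{sec:thom}
In this section $k=\CC$, and $M$ denotes the motive with integral coefficients. We write $M_\ell=M/\ell$ for the mod-$\ell$ motive. We first bound the bidegrees occurring in the cofiber of $\mgl\to\hz$, and then show that the realization of a cycle class maps to zero in that cofiber.

\subsection{The cofiber of the Thom class}
Recall that $\mgl$ is a commutative algebra in $\sh(\CC)$ with $\real\mgl=\MU$. By the Thom isomorphism and the cell decomposition of Grassmannians, $M(\mgl)$ is the sum of the unit $\ZZ$ and of motives $\ZZ(q)[2q]$ with $q>0$. The localization of effective motives that kills all positive Tate twists is symmetric monoidal, and $\ZZ$ is local by (A). It gives an algebra map $M(\mgl)\to\ZZ$, whose adjoint is the Thom class $t:\mgl\to\hz$. Let $J$ be the $\mgl$-module $\cofib(t)$.

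Let $\cT_n\subset\dm(\CC,\ZZ)$ be generated under colimits and extensions by the motives $\FF_\ell(q)[p]$, for all primes $\ell$ and all $p-2q\ge n$. It is closed under retracts and under tensoring with $M(\mgl)$, and $\cT_n[1]=\cT_{n+1}$.

\begin{lemma}\label{lem:J}
For every integer $m\ge1$ we have $M(J/m)\in\cT_1$.
\end{lemma}
\begin{proof}
Using extensions, we may assume that $m=\ell$ is prime. Write $\cB=\cB_0\oplus\cB_+$, where $\cB_0$ collects the monomials $\omega$ containing no $\tau_i$. Then $\cB_+\in\cT_1$. For the monomials in $\cB_0$, the class $w_\omega$ is a product of first Chern classes, so it lifts to $\mgl$. Hence the split monomorphism $\iota|_{\cB_0}$ factors as
\[
\cB_0\to M_\ell(\mgl)\to M_\ell(\hz)\to M_\ell(\hf).
\]
The cofiber $M_\ell(\mgl)/\cB_0$ is a retract of $M_\ell(\mgl)$, so it lies in $\cT_0$. By \eqref{eq:split}, $M_\ell(\hz)/\cB_0$ is a retract of $M_\ell(\hf)/\cB_0\simeq\cB_+$, so it lies in $\cT_1$. The cofiber $M_\ell(J)$ of the map between them therefore lies in $\cT_1$.
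\end{proof}

For an $\mgl$-module $N$ put $\Mbar(N)=M(N)\otimes_{M(\mgl)}\ZZ$. This functor is left adjoint to $\EM$, with $\mgl$ acting through $t$. Lemma~\ref{lem:J} and the bar construction give $\Mbar(J/m)\in\cT_1$.

\begin{lemma}\label{lem:tower}
Let $N$ be an $\mgl$-module with $\Mbar(N)\in\cT_1$, and let $N'$ be the fiber of the unit $N\to\EM\Mbar(N)$. Then $\Mbar(N')\in\cT_1$. If $\real N$ is $s$-connective, then $\real N'$ is $(s+1)$-connective.
\end{lemma}
\begin{proof}
For a motive $L$, let $\Psi(L)$ be the fiber of the counit $\Mbar\EM L\to L$. The triangle identity gives $\Psi(\Mbar N)\simeq\Mbar(N')[1]$ for any module $N$. Taking the module $\mgl$ shows that $\Psi(\ZZ)\simeq\Mbar(J)$. The functor $\Psi$ commutes with colimits and Tate twists, so $\Psi(\FF_\ell(q)[p])\simeq\Mbar(J/\ell)(q)[p]$. Hence $\Psi(\cT_1)\subset\cT_2$, which proves the first assertion.

By Proposition~\ref{prop:betti}, the unit realizes to the canonical map
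\[
\real N\to\real_\tr\Mbar(N)\simeq\real N\otimes_{\MU}\ZZ .
\]
The second assertion follows because the fiber of $\MU\to\ZZ$ is $1$-connective.
\end{proof}

\subsection{Vanishing of the obstructions}
\begin{theorem}[cf.\ {\cite[Theorem~5.7]{Hu}}]
Let $X$ be a closed subscheme of a smooth complex variety $W$. The realization of any $x\in H^{2q,q}_X(W;\ZZ)$ lifts to $\MU^{2q}_{X(\CC)}(W(\CC))$.

Consequently, if $X$ is projective, the class in $H_{2d}(X(\CC);\ZZ)$ of any algebraic $d$-cycle has the form $f_*[Y]$, where $f:Y\to X(\CC)$ is a continuous map from a closed stably almost complex $2d$-manifold.
\end{theorem}
\begin{proof}
Put $E=\Sigma^{-2q,-q}\Sigma^\infty W/(W-X)$. By (A) and the surjectivity of $\CH^b(W)\to\CH^b(W-X)$, we have $H^{a,b}_X(W;\FF_\ell)=0$ for $a>2b$. Thus $\Hom(M(E),L[j])=0$ for all $j\ge0$ when $L$ is a generator of $\cT_1$. Since $M(E)$ is compact, the same holds for every $L\in\cT_1$.

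It follows that, in the situation of Lemma~\ref{lem:tower}, every map $E\to N$ lifts to $N'$. Start with $N=J/m$ and iterate. The realization of any map $E\to J/m$ then factors through spectra of arbitrarily high connectivity. It is null, because $\real E$ is a finite spectrum.

The obstruction to lifting $\real x$ to $\MU$ is the realization of $E\xrightarrow{x}\hz\to J$. We have shown that it vanishes in $[\real E,\real J/m]$, so it is divisible by $m$, for every $m$. The group $[\real E,\real J]$ is finitely generated, so the obstruction is zero.

For the last statement, embed $X$ in a projective space $W$ and put $q=\dim W-d$. A $d$-cycle defines a class in $\CH_d(X)\simeq H^{2q,q}_X(W;\ZZ)$ \cite[Lectures~17 and~19]{MVW}. Its realization is Alexander dual to the homology class of the cycle. Indeed, for an irreducible cycle this can be checked along the smooth locus, where both classes are the Thom class. By duality, the lift to $\MU$ is an element of $\MU_{2d}(X(\CC))$, and the Pontryagin--Thom construction provides $f$.
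\end{proof}

\begin{remark}
The classical Brown--Peterson tower used in \cite{Hu} has integral $k$-invariants of odd degree. Since $\MU$ has no odd cohomology, its Thom class lifts through that tower. Hence so does $\real x$, and all the Thom obstructions considered in \cite{Hu} vanish.
\end{remark}

\end{document}
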